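\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Ct}{\tilde{C}}
\newcommand{\dt}{\tilde{\delta}}
\newcommand{\Ib}{\overline{I}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\cC}{\mathcal{C}_1}

\begin{document}

\title{\Large\bf A Short Proof of the Large System Approximation of the
Mutual Information of Frequency Selective MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dupuy and Loubaton proved that the average mutual information of a frequency
selective Rayleigh MIMO channel with $t$ transmit antennas differs by
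$\mathcal{O}(1/t)$ from the large system approximation of Moustakas and Simon.
A short and self-contained proof of this theorem is given here. It consists in
integrating one approximate differential identity along two curves, one for the
upper bound and one for the lower bound. No approximation of the resolvent and
no stability analysis of the canonical equations are needed. The resulting
error bound is explicit, holds for any numbers of antennas, and requires no
lower bound on the correlation matrices. Short proofs are also given that the
approximation is strictly concave in the input covariance matrix and that its
maximizer achieves the capacity up to $\mathcal{O}(1/t)$.
\end{abstract}

\begin{IEEEkeywords}
Ergodic capacity, frequency selective MIMO channels, large random matrices,
adaptive interpolation
\end{IEEEkeywords}

\section{Introduction}

A MIMO transmitter that knows only the statistics of its channel has to
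maximize the ergodic mutual information (EMI), an expected log-determinant for
which there is in general no convenient formula. It is therefore common to
replace the EMI by a deterministic approximation, computed from a small system
of fixed point equations called the canonical equations. To justify this, one
needs a bound on the error.
\medskip

For the flat fading Kronecker model, the error was shown in \cite{HKLNP} to be
$\mathcal{O}(1/t)$, where $t$ is the number of transmit antennas. The Rician
case was treated in \cite{Dumont}. For frequency selective channels with
independent paths, the approximation was found by Moustakas and Simon \cite{MS}
with the replica method. The rate $\mathcal{O}(1/t)$ was then proved by Dupuy
and Loubaton \cite[Theorem~2]{DL}. Their proof first derives a perturbed matrix
equation for the expected resolvent. It next shows that the canonical equations
are stable, using Stieltjes transforms, Montel's theorem and spectral radius
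estimates. It finally integrates the error over the noise level. The recent
work \cite{ZTZXS} covers general Gaussian correlations, including this model,
and also proceeds through the resolvent and a stability analysis.
\medskip

In this paper, we prove the theorem of \cite{DL} by working on the
log-determinant itself. We switch off the channel gradually while switching on
the deterministic terms of the approximation. The expected log-determinant then
satisfies a first order differential identity, up to a sum of covariances that
the Poincar\'e inequality controls. Integrating this identity along two
suitable curves bounds the EMI from above and from below. We never have to show
that a random quantity is close to the solution of the canonical equations,
which is why the stability analysis disappears. The error bound is explicit,
and the lower bounds on traces assumed in \cite{DL} are not needed.

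We also recover the consequences for the capacity. The strict concavity of the
approximation and the boundedness of the optimal covariance matrices, for which
\cite{DL} refers to \cite{Dumont}, are each proved in a few lines.
\medskip

The method is the adaptive interpolation of Barbier and Macris \cite{BM}, a
refinement of the interpolation of Guerra and Toninelli \cite{GT}. Its use with
two different curves in a bipartite model follows \cite{BMM,LMB}, and the
differential identity is an approximate Hamilton--Jacobi equation like those of
\cite{Mourrat,Chen}. Interpolations of another kind, between Gaussian and free
matrices, are used in \cite{CGP,BBvH}. The existence and uniqueness of the
solution of the canonical equations are obtained by the argument of Yates
\cite{Yates}, which is well known in this field (see e.g.\ \cite{HCD}). The
convexity of a log-determinant in logarithmic coordinates, which underlies
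Lemma~\ref{lem:V}, is classical \cite{GS}. Its matrix version appears in the
variational formula of \cite{Kargin} for matrix semicircular elements. What we
believe to be new is the use of adaptive interpolation for the present problem,
and the choice of reciprocal velocities that gives the lower bound.
\medskip

Section~\ref{sec:model} presents the channel and the approximation.
Section~\ref{sec:derive} proves the error bound and the strict concavity.
Section~\ref{sec:max} deals with the capacity. Two short computations are given
in the appendices.

\section{Problem statement}
\label{sec:model}

\subsection{General notations}

The identity matrix is $\Id$. The adjoint, spectral norm and Frobenius norm of
a matrix $M$ are $M^*$, $\|M\|$ and $\|M\|_F$, and $\preceq$ is the usual order
on Hermitian matrices. We write $x\cdot y$ for the scalar product of $\R^L$,
and $\R_+=[0,\infty)$. Inequalities between vectors, strict or not, hold
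componentwise. The symbol $\mathcal{O}$ refers to the regime $t,r\to\infty$,
$t/r\to c\in(0,\infty)$, with the number of paths and the noise level fixed.

\subsection{Channel model}

The link has $t$ transmit antennas, $r$ receive antennas, $L$ paths and noise
variance $\sigma^2>0$. Its transfer function is $\sum_{l=1}^L H_lz^{-(l-1)}$,
with
\[
  H_l=t^{-1/2}\,C_l^{1/2}W_l\,\Ct_l^{1/2}.
\]
The $r\times t$ matrices $W_l$ are independent, with independent standard
circular complex Gaussian entries. The correlation matrices $C_l$
($r\times r$) and $\Ct_l$ ($t\times t$) are positive definite. We set
\[
  H=\sum_{l}H_l,\qquad
  C(y)=\sum_l y_lC_l,\qquad
  \Ct(x)=\sum_l x_l\Ct_l,\qquad
  \beta=\sum_l\|C_l\|\,\|\Ct_l\|.
\]

\subsection{Ergodic capacity of the channel}

Let $\cC$ be the set of nonnegative Hermitian $t\times t$ matrices of trace
$t$. At every frequency, the transfer function has the law of $H$. The EMI of
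an input with covariance $Q\in\cC$ is thus
\[
  I(Q)=\E\log\det\big(\Id+\sigma^{-2}HQH^*\big).
\]
By concavity, nothing is gained by letting $Q$ depend on the frequency. The
capacity is therefore $I(Q_*)$, where $Q_*$ maximizes $I$ on $\cC$.

\subsection{The large system approximation of $I(Q)$}

The approximation of \cite{MS} is
\begin{equation}
  \Ib(Q)=\log\det\big(\Id+C(\dt)\big)+\log\det\big(\Id+Q\Ct(\delta)\big)
  -\sigma^2t\,\delta\cdot\dt,
  \label{eq:Ibar}
\end{equation}
where the positive vectors $\delta=\delta(Q)$ and $\dt=\dt(Q)$ of $\R^L$ solve
the canonical equations
\begin{equation}
  \begin{aligned}
  \delta_l&=\frac1{\sigma^2t}\Tr\Big[C_l\big(\Id+C(\dt)\big)^{-1}\Big],\\
  \dt_l&=\frac1{\sigma^2t}\Tr\Big[Q^{1/2}\Ct_lQ^{1/2}
     \big(\Id+Q^{1/2}\Ct(\delta)Q^{1/2}\big)^{-1}\Big].
  \end{aligned}
  \label{eq:canon}
\end{equation}

\section{Deriving the large system approximation}
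\label{sec:derive}

The substitutions
\begin{equation}
  C_l\to\sigma^{-2}C_l,\qquad
  \Ct_l\to Q^{1/2}\Ct_lQ^{1/2},\qquad
  \dt\to\sigma^2\dt
  \label{eq:subst}
\end{equation}
reduce $I(Q)$, (\ref{eq:Ibar}) and (\ref{eq:canon}) to the case $\sigma=1$,
$Q=\Id$. We consider this case in Sections \ref{sec:canon} and
\ref{sec:interp}, and write $I$ and $\Ib$ for short. Since $Q$ may be singular,
in these two sections the $C_l$ and $\Ct_l$ are only assumed to be nonnegative
and nonzero.

\subsection{The canonical equations}
\label{sec:canon}

For $x,y\in\R_+^L$, define
\[
  \phi(y)=\frac1t\log\det\big(\Id+C(y)\big),\qquad
  \tilde\phi(x)=\frac1t\log\det\big(\Id+\Ct(x)\big),\qquad
  V(x,y)=\phi(y)+\tilde\phi(x)-x\cdot y.
\]
Let $f=\nabla\phi$ and $\tilde f=\nabla\tilde\phi$, so that
$f_l(y)=\frac1t\Tr[C_l(\Id+C(y))^{-1}]$, and similarly for $\tilde f$. Then
(\ref{eq:canon}) and (\ref{eq:Ibar}) read
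\[
  \delta=f(\dt),\qquad \dt=\tilde f(\delta),\qquad \Ib=t\,V(\delta,\dt).
\]
We first check that $\Ib$ is well defined. This is \cite[Theorem~1]{DL}.

\begin{theorem}
\label{th:canon}
The canonical equations have exactly one solution $(\delta,\dt)$ in
$\R_+^{2L}$. It is positive, and the iteration
$(x,y)\mapsto(f(y),\tilde f(x))$ converges to it from every point of
$\R_+^{2L}$.
\end{theorem}

\begin{IEEEproof}
The maps $f$ and $\tilde f$ are continuous, positive and order reversing. For
$\lambda>1$ we have $\Id+C(\lambda y)\prec\lambda(\Id+C(y))$, so
$f(\lambda y)>f(y)/\lambda$, and likewise for $\tilde f$. Hence
$h=f\circ\tilde f$ is order preserving, with $0<h\le f(0)$ and
$h(\lambda x)<\lambda h(x)$.

If $h$ had two distinct fixed points, we could name them $x,x'$ so that
$\lambda=\max_lx_l/x_l'>1$. Then $x=h(x)\le h(\lambda x')<\lambda x'$, which
contradicts the definition of $\lambda$. The iterates $h^n(0)$ and $h^n(f(0))$
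are monotone and bounded, so both converge to the unique fixed point $\delta$.
They enclose $h^{n+1}(x)$ for every $x\ge0$. The theorem follows with
$\dt=\tilde f(\delta)$, since two steps of the iteration send $x$ to $h(x)$.
\end{IEEEproof}
\medskip

The next lemma contains all that we shall use about the solution.

\begin{lemma}
\label{lem:V}
Let $x,y$ be positive vectors.
\begin{itemize}
\item[(i)] $V(x,\dt)\le V(\delta,\dt)$ and $V(\delta,y)\le V(\delta,\dt)$.
\item[(ii)] If $x_ly_l\ge\delta_l\dt_l$ for all $l$, then
$\phi(y)+\tilde\phi(x)\ge\phi(\dt)+\tilde\phi(\delta)$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Both statements follow at once from
\begin{equation}
  \sum_l\delta_l\dt_l\log\frac{y_l}{\dt_l}
  \;\le\;\phi(y)-\phi(\dt)\;\le\;\delta\cdot(y-\dt)
  \label{eq:sandwich}
\end{equation}
and the symmetric inequalities for $\tilde\phi(x)-\tilde\phi(\delta)$. To prove
(\ref{eq:sandwich}), set $P_0=(\Id+C(\dt))^{-1}$, $\lambda_0=1$, and
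$P_l=\dt_lP_0^{1/2}C_lP_0^{1/2}$, $\lambda_l=y_l/\dt_l$ for $l\ge1$. Then
\[
  \sum_{l=0}^LP_l=\Id,\qquad
  \Tr P_l=t\delta_l\dt_l\quad(l\ge1),\qquad
  t\big(\phi(y)-\phi(\dt)\big)=\log\det\sum_{l=0}^L\lambda_lP_l .
\]
Let $v$ be a unit eigenvector of the last matrix. Its eigenvalue is
$\sum_lp_l\lambda_l$, where the numbers $p_l=v^*P_lv$ are nonnegative with sum
one. The concavity of the logarithm gives
\[
  \sum_lp_l\log\lambda_l\le\log\sum_lp_l\lambda_l\le\sum_lp_l(\lambda_l-1).
\]
Summing over an orthonormal basis of eigenvectors yields (\ref{eq:sandwich}).
\end{IEEEproof}

\subsection{Deriving the approximation of $I(Q=\Id)$ by interpolation}
\label{sec:interp}

We now state the main result.

\begin{theorem}
\label{th:main}
For all $r$, $t$ and $L$,
\[
  |I-\Ib|\le\frac{\beta^2}{2t}\sqrt{\frac rt}.
\]
\end{theorem}

\begin{IEEEproof}
There are three steps. We introduce an interpolating function, integrate it
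along a curve, and choose the curve in two ways.

\subsubsection{An approximate differential identity}
For $s\in[0,1]$ and $x,y\in\R_+^L$, let
\begin{equation}
  M=\begin{bmatrix}\Id+C(y)&\sqrt s\,H\\-\sqrt s\,H^*&\Id+\Ct(x)\end{bmatrix},
  \qquad F(s,x,y)=\frac1t\,\E\log\det M .
  \label{eq:F}
\end{equation}
By the Schur complement formula, $\det M>0$ and
\[
  F(1,0,0)=I/t,\qquad F(0,x,y)=\phi(y)+\tilde\phi(x).
\]
The only probabilistic input is the following proposition, proved in
Appendix~\ref{app:HJ}.

\begin{proposition}
\label{prop:HJ}
The function $F$ is continuously differentiable, and
\begin{gather}
  \big|\partial_sF-\nabla_xF\cdot\nabla_yF\big|
  \le\frac{s\beta^2}{t^2}\sqrt{\frac rt},
  \label{eq:HJ}\\
  \frac{\frac1t\Tr C_l}{1+\|C(y)\|+\E\|H\|^2}\le\partial_{y_l}F\le\frac1t\Tr C_l.
  \label{eq:growth}
\end{gather}
\end{proposition}

\subsubsection{Integration along a curve}
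Consider a curve $(x(u),y(u))$, $0\le u\le1$, which starts at the origin and
solves
\begin{equation}
  \dot x=\nabla_yF(1-u,x,y),
  \label{eq:ode}
\end{equation}
together with one of the two rules
\[
  \text{(a)}\quad\dot y_l=\dt_l,\qquad\qquad
  \text{(b)}\quad\dot y_l=\delta_l\dt_l/\dot x_l\qquad(l=1,\dots,L).
\]
Such a curve exists in both cases. Indeed, by (\ref{eq:growth}) the vector field
is continuous, has positive components, and grows at most linearly on
$\R_+^{2L}$. Extend it to $\R^{2L}$ by taking positive parts of the arguments.
Peano's theorem and Gr\"onwall's lemma give a $C^1$ solution on $[0,1]$. Its
coordinates increase, so they are positive for $u>0$.

By the chain rule and (\ref{eq:ode}),
\[
  \frac{d}{du}F(1-u,x,y)
  =-\partial_sF+\dot x\cdot\nabla_xF+\dot y\cdot\nabla_yF
  =\dot x\cdot\dot y-\big(\partial_sF-\nabla_xF\cdot\nabla_yF\big).
\]
Integrating over $[0,1]$ and using (\ref{eq:HJ}), we obtain
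\begin{equation}
  \Big|\frac It-J\Big|\le\frac{\beta^2}{2t^2}\sqrt{\frac rt},
  \qquad\text{where}\quad
  J=\phi(y(1))+\tilde\phi(x(1))-\int_0^1\dot x\cdot\dot y\,du .
  \label{eq:sumrule}
\end{equation}

\subsubsection{The upper and lower bounds}
Under rule (a), $y(1)=\dt$ and the integral equals $x(1)\cdot\dt$.
Lemma~\ref{lem:V}(i) gives
\[
  J=V(x(1),\dt)\le V(\delta,\dt)=\Ib/t .
\]
Under rule (b), the integral equals $\delta\cdot\dt$, and by the
Cauchy--Schwarz inequality
\[
  x_l(1)\,y_l(1)\ge\Big(\int_0^1\sqrt{\dot x_l\dot y_l}\,du\Big)^2
  =\delta_l\dt_l .
\]
Lemma~\ref{lem:V}(ii) gives
\[
  J\ge\phi(\dt)+\tilde\phi(\delta)-\delta\cdot\dt=\Ib/t .
\]
Since (\ref{eq:sumrule}) holds for both curves, the theorem is proved.
\end{IEEEproof}

\subsection{The approximation $\Ib(Q)$}

We return to the model of Section~\ref{sec:model}. The substitutions
(\ref{eq:subst}) multiply $\beta$ by at most $\|Q\|/\sigma^2$, which gives the
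general statement.

\begin{corollary}
\label{cor:Q}
For every $\sigma^2>0$ and $Q\in\cC$,
\[
  |I(Q)-\Ib(Q)|\le\frac{\beta^2\|Q\|^2}{2\sigma^4\,t}\sqrt{\frac rt}.
\]
In particular, $I(Q)=\Ib(Q)+\mathcal{O}(1/t)$ whenever $\|C_l\|$, $\|\Ct_l\|$
and $\|Q\|$ are bounded in $t$.
\end{corollary}

\begin{remark}
This contains Theorem~2 and Corollary~1 of \cite{DL}. The first of these also
assumes that $\frac1t\Tr C_l$ and $\frac1t\Tr\Ct_l$ stay away from zero, and the
second assumes the same of $\frac1t\Tr C_l$ and $\lambda_{\min}(\Ct_l)$.
\end{remark}
\medskip

Lemma~\ref{lem:V} also gives \cite[Theorem~3]{DL}. From now on we take
$\sigma=1$, which by (\ref{eq:subst}) is no restriction, and we write
\[
  \ell_Q(P)=\log\det\big(\Id+P\,\Ct(\delta(Q))\big),\qquad P,Q\in\cC .
\]

\begin{theorem}
\label{th:concave}
The function $\Ib$ is continuous and strictly concave on $\cC$, and
\begin{equation}
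  \Ib(P)-\Ib(Q)\le\ell_Q(P)-\ell_Q(Q),\qquad P,Q\in\cC .
  \label{eq:tangent}
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $V_Q$ be the function $V$ built from the matrices $Q^{1/2}\Ct_lQ^{1/2}$.
Take $x=\delta(Q)$ and $y_l=\delta_l(P)\dt_l(P)/x_l$. Applying
Lemma~\ref{lem:V}(ii) to $P$ and then Lemma~\ref{lem:V}(i) to $Q$, we get
\[
  \Ib(P)\le tV_P(x,y)=tV_Q(x,y)+\ell_Q(P)-\ell_Q(Q)
  \le\Ib(Q)+\ell_Q(P)-\ell_Q(Q).
\]
This is (\ref{eq:tangent}). The function $\ell_Q$ is strictly concave because
$\Ct(\delta(Q))$ is positive definite. If $Q$ is the midpoint of $P_1\ne P_2$,
averaging (\ref{eq:tangent}) therefore gives
$\frac12(\Ib(P_1)+\Ib(P_2))<\Ib(Q)$. The same argument applies to any other
point of the open segment.

Finally, (\ref{eq:canon}) and $\Tr Q=t$ imply, in this order,
\begin{equation}
  \dt_l(Q)\le\|\Ct_l\|,\qquad \|C(\dt(Q))\|\le\beta,\qquad
  \frac{\frac1t\Tr C_l}{1+\beta}\le\delta_l(Q)\le\frac rt\|C_l\|.
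  \label{eq:deltabounds}
\end{equation}
If $Q_n\to Q$, the sequence $(\delta(Q_n),\dt(Q_n))$ is thus bounded, and each
of its limit points solves the canonical equations for $Q$. By
Theorem~\ref{th:canon}, $\delta$ and $\dt$ are continuous, and so is $\Ib$.
\end{IEEEproof}

\section{Maximization of the approximation}
\label{sec:max}

By Theorem~\ref{th:concave}, $\Ib$ has a unique maximizer $\Qb_*$ on $\cC$. We
first recover its waterfilling structure \cite[Proposition~7]{DL}.

\begin{proposition}
\label{prop:wf}
The matrix $\Qb_*$ maximizes $\ell_{\Qb_*}$ on $\cC$.
\end{proposition}

\begin{IEEEproof}
Let $P\in\cC$, $0<\theta<1$ and $Q=(1-\theta)\Qb_*+\theta P$. By
(\ref{eq:tangent}) and the concavity of $\ell_Q$,
\[
  0\le\Ib(\Qb_*)-\Ib(Q)\le\ell_Q(\Qb_*)-\ell_Q(Q)
  \le\theta\big(\ell_Q(\Qb_*)-\ell_Q(P)\big).
\]
Divide by $\theta$, let $\theta\to0$, and use the continuity of $\delta$.
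\end{IEEEproof}
\medskip

In order to apply Corollary~\ref{cor:Q} to $Q_*$ and $\Qb_*$, we need to bound
their norms. One lemma, proved in Appendix~\ref{app:norm}, does this for both.

\begin{lemma}
\label{lem:norm}
Let $Z$ be a random nonnegative Hermitian $t\times t$ matrix with
$\E\|Z\|^2<\infty$ and $m=\frac1t\E\Tr Z>0$. Every maximizer $Q$ of
$\E\log\det(\Id+QZ)$ on $\cC$ satisfies
\[
  \|Q\|\le\frac1m+\frac{\|\E Z^2\|}{m^2}.
\]
\end{lemma}

\begin{proposition}
\label{prop:capacity}
Assume that $\beta$ is bounded in $t$ and that
$\gamma=t^{-2}\sum_l\Tr C_l\,\Tr\Ct_l$ stays away from zero. Then
\[
  I(\Qb_*)=I(Q_*)+\mathcal{O}(1/t).
\]
\end{proposition}

\begin{IEEEproof}
For $Q_*$, apply Lemma~\ref{lem:norm} with $Z=H^*H$. Here $m=\gamma$,
$\|\E H^*H\|\le\beta r/t$ and $\|\E HH^*\|\le\beta$. Wick's formula gives
\[
  \E Z^2=(\E H^*H)^2+\E\big[H^*(\E HH^*)H\big],
  \qquad\text{so}\qquad
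  \|\E Z^2\|\le\beta^2\,\frac rt\Big(1+\frac rt\Big).
\]
For $\Qb_*$, Proposition~\ref{prop:wf} allows us to apply the lemma with the
deterministic matrix $Z=\Ct(\delta(\Qb_*))$. By (\ref{eq:deltabounds}),
$m\ge\gamma/(1+\beta)$ and $\|Z\|\le\beta r/t$. Thus $\|Q_*\|$ and $\|\Qb_*\|$
are bounded in $t$, and Corollary~\ref{cor:Q} yields
\[
  I(\Qb_*)\le I(Q_*)=\Ib(Q_*)+\mathcal{O}(1/t)
  \le\Ib(\Qb_*)+\mathcal{O}(1/t)=I(\Qb_*)+\mathcal{O}(1/t).
\]
\end{IEEEproof}

\begin{remark}
This contains \cite[Proposition~4]{DL}, where the eigenvalues of all the $C_l$
and $\Ct_l$ are assumed to stay away from zero and infinity.
\end{remark}

\section{Conclusion}

The $\mathcal{O}(1/t)$ accuracy of the large system approximation follows from
one Gaussian computation and the concavity of the logarithm, combined along two
interpolation curves. The same elementary inequalities give the strict
concavity of the approximation, and its maximizer is then seen to achieve the
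capacity up to $\mathcal{O}(1/t)$. The argument bypasses the resolvent estimates
of \cite{DL} and does not reprove them. It also does not address the
convergence of the iterative waterfilling algorithm, which is left open in
\cite{DL}.

\appendices

\section{The approximate differential identity -- Proof of
Proposition~\ref{prop:HJ}}
\label{app:HJ}

We use two standard facts (see e.g.\ \cite[Chapter~2]{PS}). Let $X$ be a
centered Gaussian vector in a finite dimensional real space and $X'$ an
independent copy of it. Let $\Gamma$ be a real $C^2$ function with bounded first
and second derivatives. Gaussian integration by parts and the Poincar\'e
inequality state that
\begin{equation}
  \frac d{ds}\E\,\Gamma(\sqrt sX)=\frac12\E\,D^2\Gamma(\sqrt sX)[X',X'],
  \qquad
  \var\Gamma(X)\le\E\big|D\Gamma(X)[X']\big|^2 .
  \label{eq:tools}
\end{equation}
We apply them to the Gaussian matrix
$X=\left[\begin{smallmatrix}0&H\\-H^*&0\end{smallmatrix}\right]$, and denote by
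$H'$ the copy of $H$ that appears in $X'$. For deterministic matrices $U$ of
suitable sizes, the definition of $H$ gives
\begin{equation}
  \E[HUH^*]=\frac1t\sum_l\Tr(\Ct_lU)\,C_l,\qquad
  \E|\Tr(UH)|^2=\frac1t\sum_l\big\|\Ct_l^{1/2}UC_l^{1/2}\big\|_F^2
  \le\frac\beta t\|U\|_F^2 .
  \label{eq:moments}
\end{equation}
Moreover, by circularity, a product of two entries of $H$ has mean zero.

Let $A=\Id+C(y)$ and $B=\Id+\Ct(x)$. The matrix $M$ of (\ref{eq:F}) has
Hermitian part $\operatorname{diag}(A,B)\succeq\Id$, so $G=M^{-1}$ satisfies
$\|G\|\le1$. This bounds all the derivatives used below. The diagonal blocks of
$G$ are the positive definite matrices
\[
  G_{11}=(A+sHB^{-1}H^*)^{-1},\qquad G_{22}=(B+sH^*A^{-1}H)^{-1}.
\]
With $\eta_l=\frac1t\Tr(C_lG_{11})$ and
$\tilde\eta_l=\frac1t\Tr(\Ct_lG_{22})$, we have
\[
  \partial_{y_l}F=\E\eta_l,\qquad \partial_{x_l}F=\E\tilde\eta_l .
\]
Since $(\|A\|+\|H\|^2)^{-1}\Id\preceq G_{11}\preceq\Id$, Jensen's inequality
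gives (\ref{eq:growth}).

The second derivative of $\log\det$ at $M$ in the direction $X'$ is
\[
  -\Tr(GX'GX')=2\Tr(G_{11}H'G_{22}H'^*)
  -\Tr\big[(G_{21}H')^2\big]-\Tr\big[(G_{12}H'^*)^2\big].
\]
The last two terms have mean zero by circularity. Hence (\ref{eq:tools}) and
(\ref{eq:moments}) give
\[
  \partial_sF=\sum_l\E[\eta_l\tilde\eta_l].
\]
All the partial derivatives of $F$ are thus continuous, and
\begin{equation}
  \partial_sF-\nabla_xF\cdot\nabla_yF
  =\sum_l\operatorname{cov}(\eta_l,\tilde\eta_l).
  \label{eq:cov}
\end{equation}

It remains to bound the variances. Let $Y=G\operatorname{diag}(C_l,0)\,G$, so
that $\|Y\|_F^2\le r\|C_l\|^2$. As a function of $X$, $\eta_l$ has the
derivative
\[
  -\frac{\sqrt s}{t}\Tr(YX')
  =-\frac{\sqrt s}{t}\big(\Tr(Y_{21}H')-\Tr(Y_{12}H'^*)\big)
\]
in the direction $X'$. Given $H$, the two traces on the right are uncorrelated,
again by circularity. By (\ref{eq:tools}) and (\ref{eq:moments}),
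\[
  \var\eta_l\le\frac{s\beta}{t^3}\,
  \E\big[\|Y_{21}\|_F^2+\|Y_{12}\|_F^2\big]
  \le\frac{s\beta\,r}{t^3}\|C_l\|^2 .
\]
The same computation with $Y=G\operatorname{diag}(0,\Ct_l)\,G$ gives
$\var\tilde\eta_l\le s\beta\,t^{-2}\|\Ct_l\|^2$. Applying the Cauchy--Schwarz
inequality to each term of (\ref{eq:cov}) proves (\ref{eq:HJ}).

\section{The norm of an optimal covariance matrix -- Proof of
Lemma~\ref{lem:norm}}
\label{app:norm}

Let $N=\Id+Z^{1/2}QZ^{1/2}$. The gradient at $Q$ of the function being
maximized is the nonnegative matrix $R=\E[Z^{1/2}N^{-1}Z^{1/2}]$. Optimality
gives $\Tr(RQ)=\max_{P\in\cC}\Tr(RP)=t\|R\|$. The nonnegative matrix
$Q^{1/2}(\|R\|\Id-R)Q^{1/2}$ therefore has trace zero, and so it vanishes. With
$U=Z^{1/2}Q^{1/2}$, this reads
\[
  \|R\|\,Q=\E\big[U^*(\Id+UU^*)^{-1}U\big]\preceq\Id .
\]
On the other hand, the Cauchy--Schwarz inequality gives
\[
  (tm)^2\le\E\Tr(ZN^{-1})\;\E\Tr(ZN)
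  =\Tr R\,\big(tm+\Tr(Q\,\E Z^2)\big)
  \le t^2\,\|R\|\,\big(m+\|\E Z^2\|\big).
\]
Hence $\|Q\|\le1/\|R\|\le(m+\|\E Z^2\|)/m^2$.

\end{document}
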